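\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cU{{\mathcal U}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}
\def\bU{{\mathbf U}}
\def\ii{{\mathrm i}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\begin{document}

\title[Phase Retrieval from Three Product Bases]{Phase Retrieval of Multipartite Pure States from Three Product Bases}
\author{Claude}
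\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measuring a multipartite pure state party by party yields the magnitudes of its coefficients in a product basis. We ask how many product bases, chosen for a given state, are needed to single it out. We prove that three suffice to distinguish it from all other pure states, for every state, every number of parties and all local dimensions. Two fail for almost every state of three or more qubits. We also find, for every state, the least number that gives Lipschitz stability. It is four if a two-qubit Bell pair splits off as a tensor factor, and three otherwise. Five product bases stably distinguish any pure state from all mixed states. Consequently every pure state can be verified, and its genuine multipartite entanglement witnessed when present, with five nonadaptive local measurement settings.
\end{abstract}

\section{Introduction}

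This paper concerns the problem whether a unit vector
\[
a\in H=\C^{d_1}\otimes\cdots\otimes\C^{d_n},\qquad d_1,\dots,d_n\ge2,
\]
is determined, up to a phase, by the magnitudes of its coefficients in a few orthonormal bases. We call $a$ a pure state of $n$ parties. If the bases are unrestricted, one basis containing $a$ is enough. Such a basis is usually entangled and hard to implement.

The bases allowed here are \emph{product bases}, that is, tensor products of orthonormal bases of the factors. A product basis is a measurement setting in which each party acts alone and without communication. For $n$ qubits it has only $2n$ real parameters, whereas the state has $2^{n+1}-2$. The question is whether the number of settings needed for a given state must grow with $n$.

Without the product restriction, four fixed bases distinguish all pure states from one another \cite{CHST,Jaming,MV}, and five distinguish them from all mixed states \cite{CHKST}. Much less is known for product bases. Schemes with $2n+1$ or more product bases recover $n$-qubit states outside a null set \cite{GA,PZD,VD}. A scheme with four was proposed in \cite{VD}, but its support is numerical, as noted in \cite{Feng}. Two product bases suffice for states with nonnegative coefficients \cite{Feng}. The nonadaptive certification protocols of \cite{CLS,HPS} use a number of settings linear in $n$ and apply to most states, while the protocol of \cite{GHO} applies to all states of qubits and is adaptive. Li, Zhang, Li and Zhu \cite{LZLZ} asked how many nonadaptive local settings are needed to verify a given bipartite or multipartite pure state, and showed that two suffice when $n=2$. We know of no earlier bound that is independent of $n$ and holds for every state.

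\smallskip

Our results are arranged as follows. Section~\ref{sec:pure} treats uniqueness among pure states. Theorem~\ref{thm:three} shows that three product bases suffice for every state, and Proposition~\ref{prop:two} shows that three cannot be lowered. The bases must depend on the state, see Example~\ref{ex:fixed}. Nevertheless, almost every triple works for almost every state by Theorem~\ref{thm:generic}.

Section~\ref{sec:stable} turns to stability. Theorem~\ref{thm:stable} gives the exact number of product bases for each state. A Bell pair that splits off as a tensor factor is the only obstruction to three.

In Section~\ref{sec:all} the competing state may be mixed. Theorem~\ref{thm:five} shows that five product bases suffice, and we deduce a verification procedure and an entanglement witness with five settings. The tests in \cite{LZLZ} must be passed by the target with certainty. Remark~\ref{rem:certain} shows that this requirement forces exponentially many settings for almost every state of $n$ qubits, so it is essential that we use the outcome frequencies.

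The proofs are in Section~\ref{sec:proofs}, except for a rank property that characterizes Bell factors, which is established in Appendix~\ref{app}. We recover pieces of the state up to phases and then align the phases along a connected graph. This device is standard in phase retrieval, see \cite{ABFM,CJS,Goy}. The difficulty is to serve all $n$ directions of the graph with the same few bases. We do so by rotating different parties through angles of very different sizes, and by treating separately a maximal set of parties on which the state is maximally mixed.

\smallskip

Notation: For a set $J$ of parties, put $H_J=\bigotimes_{j\in J}\C^{d_j}$, with $H_\emptyset=\C$. Its standard basis $(e_x)$ is indexed by the grid $\Lambda_J=\prod_{j\in J}\{1,\dots,d_j\}$, and $x\pm1_j$ are the neighbours of $x$ in direction $j$. The group $\cU_J$ consists of the tensor products $U=\bigotimes_{j\in J}U_j$ of unitary matrices. We identify $U$ with the product basis $(Ue_x)$. Inner products are linear in the second argument, matrices carry the Frobenius norm, and $D=\dim H$. The \emph{marginal} of a vector $q$ on $J$ is the partial trace of $qq^*$ over the other parties. It is \emph{scalar} if it is a multiple of the identity. A property holds \emph{generically} on a connected real-analytic manifold if it holds off the zero set of a nonzero real-analytic function. Such a zero set is closed and null.

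\section{Phase retrievability from product bases}\label{sec:pure}

For a product basis $U$ and a matrix $X$, let
\[
M_U(X)(x)=\langle Ue_x,XUe_x\rangle .
\]
Thus $M_U(aa^*)(x)=|\langle Ue_x,a\rangle|^2$ is the outcome distribution of the state $a$. For a family $\bU=(U^1,\dots,U^K)$ we write $M_\bU=(M_{U^1},\dots,M_{U^K})$, regarded as a map on Hermitian matrices.

\begin{definition}
The family $\bU$ \emph{determines} the state $a$ if every unit vector $b$ with $M_\bU(bb^*)=M_\bU(aa^*)$ satisfies $bb^*=aa^*$.
\end{definition}

Our first theorem places no condition on the state, on $n$, or on the local dimensions.

\begin{theorem}\label{thm:three}
Every pure state in $H$ is determined by some family of three product bases.
\end{theorem}

The number three is optimal, even for typical states.

\begin{proposition}\label{prop:two}
Let $n\ge3$ and $d_1=\dots=d_n=2$. For almost every pure state, no pair of product bases determines it.
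\end{proposition}

The following elementary example shows that a bounded number of bases cannot serve all states at once.

\begin{example}\label{ex:fixed}
Take any $K\le n$ product bases. For $k\le K$, let $\alpha_k,\beta_k$ be two columns of the $k$-th factor of $U^k$. For $K<k\le n$, let them be any orthonormal pair. Then $\alpha=\bigotimes_k\alpha_k$ and $\beta=\bigotimes_k\beta_k$ have disjoint supports in each of the $K$ bases. Hence the two states $(\alpha\pm\beta)/\sqrt2$ give the same data.
\end{example}

If a null set of states may be discarded, the bases need not be adapted to the state.

\begin{theorem}\label{thm:generic}
Almost every triple of product bases determines almost every pure state in $H$.
\end{theorem}

\section{Stability of phase retrieval from product bases}\label{sec:stable}

Outcome distributions are known only approximately in practice, so we ask for a quantitative form of uniqueness.

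\begin{definition}
The family $\bU$ determines $a$ \emph{stably} if there is a constant $C$ such that
\begin{equation}\label{eq:stable}
\|bb^*-aa^*\|\le C\,\|M_\bU(bb^*-aa^*)\|\quad\text{for all unit vectors } b\in H.
\end{equation}
We say that $a$ has a \emph{Bell factor} if, after reordering the parties, $a=\beta\otimes a'$, where $\beta\in\C^2\otimes\C^2$ is a maximally entangled state of two parties of dimension two.
\end{definition}

\begin{theorem}\label{thm:stable}
Let $a\in H$ be a pure state. The least number of product bases that determine $a$ stably is three if $a$ has no Bell factor, and four if $a$ has a Bell factor.
\end{theorem}

In particular, three bases stably determine every genuinely entangled state of $n\ge3$ parties, and every maximally entangled state in $\C^d\otimes\C^d$ with $d\ge3$.

The theorem is special to pure states. Already in rank two, stability can require a number of bases that grows with $n$.

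\begin{example}
For $n\ge2$ qubits, let $P$ be the orthogonal projection onto $\spn(e_1^{\otimes n},e_2^{\otimes n})$, and let $\rho=P/2$. With $N=e_1e_2^*$ and $Z=e_1e_1^*-e_2e_2^*$, put
\[
X=Y+Y^*,\qquad Y=\sum_{j=1}^n\theta_j\,N^{\otimes(j-1)}\otimes Z\otimes N^{\otimes(n-j)},\qquad\theta\in\C^n .
\]
These $X$ form a real space of dimension $2n$. All tensor factors are traceless, so the entries of $M_U(X)$ equal one real number up to fixed signs. Hence for any $K<2n$ product bases there is such an $X\ne0$ with $M_\bU(X)=0$. Since $X=(I-P)XP+PX(I-P)$, there are density matrices $\rho+tX+O(t^2)$ of rank two. So the analogue of \eqref{eq:stable} fails at $\rho$.
\end{example}

\section{Determination among all states and verification}\label{sec:all}

When a device is tested against a target $a$, its output cannot be assumed pure. Call a nonzero vector \emph{biased} if none of its one-party marginals is scalar. Product states are biased, and hence so are generic states.

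\begin{theorem}\label{thm:five}
For every pure state $a\in H$ there are a family $\bU$ of five product bases and a constant $C$ such that
\[
\|\sigma-aa^*\|\le C\,\|M_\bU(\sigma-aa^*)\|\quad\text{for all density matrices }\sigma\text{ on }H.
\]
If $a$ is biased, three product bases suffice.
\end{theorem}

A single linear functional of the data is enough to certify the state.

\begin{corollary}\label{cor:ham}
For every pure state $a$ there is a Hermitian matrix $L=L_1+\dots+L_5$, with each $L_k$ diagonal in a product basis, such that
\[
La=0\quad\text{and}\quad L\succeq I-aa^*.
\]
\end{corollary}

Thus $\tr(L\sigma)$ can be estimated from five settings, vanishes at the target, and bounds the infidelity $1-\langle a,\sigma a\rangle$ from above.

Recall that $a$ is \emph{genuinely entangled} if it is not a product across any bipartition of the parties. Mixtures of such products are called \emph{biseparable}. Witnesses with two settings are known for GHZ and cluster states \cite{TG}. Those for graph states in \cite{ZZYM} use as many settings as the chromatic number, and those for hypergraph states in \cite{Ghio} use up to $n$.

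\begin{corollary}\label{cor:witness}
For every genuinely entangled pure state $a$ there is a sum $W$ of five Hermitian matrices, each diagonal in a product basis, such that $\langle a,Wa\rangle<0$ and $\tr(W\sigma)\ge0$ for all biseparable $\sigma$.
\end{corollary}

\begin{remark}\label{rem:certain}
A test that $a$ passes with certainty can reject only outcomes at which $a$ has amplitude zero. The states of $n$ qubits with $n+1$ zero amplitudes in some product basis form a set of dimension at most $2n+2(D-n-1)-2<2D-2$. For verification, the rejected basis vectors must span $a^\perp$. So almost every state needs at least $(2^n-1)/n$ settings in that model.
\end{remark}

\begin{remark}
Two questions are not settled here. By Theorems~\ref{thm:stable} and~\ref{thm:five}, the worst-case number of bases for stable determination among all density matrices is four or five, and we do not know which. Also, our constants $C$ and $\|L\|$ come from compactness. The results concern the number of settings and give no bound on the number of copies. For nonadaptive single-qubit measurements, certifying some states takes exponentially many copies \cite{GHO}.
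\end{remark}

\section{Proofs}\label{sec:proofs}

After three preparatory subsections, we prove Theorems~\ref{thm:five}, \ref{thm:stable} and~\ref{thm:three} in this order, and then the remaining statements.

\subsection{Cones, gluing and small rotations}

For $q\ne0$, define the following sets of Hermitian matrices:
\begin{align*}
\cC_q&=\{X:\ \langle v,Xv\rangle\ge0\text{ for all }v\perp q\},\\
\cT_q&=\{X:\ \langle v,Xv\rangle=0\text{ for all }v\perp q\}=\{vq^*+qv^*\}.
\end{align*}
They are familiar from the analysis of PhaseLift \cite{CSV,DH}. We call $\bU$ \emph{rigid} at $q$ if $\ker M_\bU\cap\cC_q=\{0\}$, and \emph{immersive} at $q$ if $\ker M_\bU\cap\cT_q=\{0\}$. Both cones are closed. By compactness, as in \cite{CHKST}, each property is open in $\bU$ and gives $\|X\|\le C\|M_\bU(X)\|$ on the corresponding cone. Note that $\sigma-qq^*\in\cC_q$ whenever $\sigma\succeq0$.

Let $G$ and $B$ be disjoint sets of parties. We write vectors and matrices on $H_G\otimes H_B$ in blocks,
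\[
q=\sum_{x\in\Lambda_B}q_x\otimes e_x,\qquad X=\sum_{x',x\in\Lambda_B}X_{x',x}\otimes e_{x'}e_x^* .
\]
Blocks with an index outside $\Lambda_B$ are zero. Testing with $h\otimes e_x$, $h\perp q_x$, shows that $X\in\cC_q$ implies $X_{x,x}\in\cC_{q_x}$, and likewise for $\cT_q$.

\begin{lemma}\label{lem:glue}
Suppose that all $q_x\neq0$, that $X\in\cC_q$, and that all $X_{x,x}=0$. Then
\[
X_{x',x}=\xi_{x',x}\,q_{x'}q_x^*
\]
for scalars $\xi_{x',x}$, which are purely imaginary if $X\in\cT_q$. If $\xi_{x+1_j,x}=0$ on every edge of the grid, then $X=0$.
\end{lemma}

\begin{proof}
The form of $X$ is positive semidefinite on $q^\perp$. Hence $v\perp q$ and $\langle v,Xv\rangle=0$ imply $Xv\in\C q$. Apply this to $v=h\otimes e_x$ with $h\perp q_x$. The $x$-block of $Xv$ is $X_{x,x}h=0$, so $Xv=0$. Thus $X_{x',x}$ annihilates $q_x^\perp$ for all $x',x$. Since $X$ is Hermitian, its blocks have the stated form.

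Next take $v=\|q_x\|^{-2}q_x\otimes e_x-\|q_{x'}\|^{-2}q_{x'}\otimes e_{x'}$, which is orthogonal to $q$. Then
\[
Xv=\sum_z(\xi_{z,x}-\xi_{z,x'})\,q_z\otimes e_z,\qquad\langle v,Xv\rangle=-2\re\xi_{x',x}.
\]
This proves the claim for $\cT_q$. If $\xi_{x',x}=0$, then $Xv\in\C q$ has zero $x$-block, so $Xv=0$ and the columns $x$ and $x'$ of $\xi$ agree. The grid is connected. So if $\xi$ vanishes on all edges, then all its columns agree. Its diagonal is zero, and hence $\xi=0$.
\end{proof}

For $w\in\C^B$, define a skew-Hermitian matrix on $H_B$ by
\[
A_we_x=\sum_{j\in B}\big(\overline{w_j}\,e_{x+1_j}-w_j\,e_{x-1_j}\big),
\]
omitting terms outside the grid. It is a sum of one-party operators, so $e^{\eps A_w}\in\cU_B$ for real $\eps$. For $U\in\cU_G$ and Hermitian $X$, Taylor expansion gives
\begin{equation}\label{eq:rot}
M_{U\otimes e^{\eps A_w}}(X)(y,x)=M_U(X_{x,x})(y)+2\eps\,\partial_{U,w}X(y,x)+O(\eps^2\|X\|),
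\end{equation}
where
\begin{equation}\label{eq:der}
\partial_{U,w}X(y,x)=\re\sum_{j\in B}w_j\big(M_U(X_{x+1_j,x})(y)-M_U(X_{x,x-1_j})(y)\big).
\end{equation}

\subsection{Biased vectors}

\begin{lemma}\label{lem:biased}
Let $Q$ be a finite set of biased vectors in $\C^{d_1}\otimes\dots\otimes\C^{d_m}$. There is a nonempty open set of triples $(U^1,U^2,U^3)$ of product bases such that, at every $q\in Q$, the triple is rigid and the pair $(U^1,U^2)$ is immersive.
\end{lemma}

\begin{proof}
By openness it suffices to find one triple. We use induction on $m$. For $m=0$ the space is $\C$ and $M_U$ is the identity, so there is nothing to prove.

Let $m\ge1$. For a unitary $V$ on the last factor, write $q=\sum_lq_l\otimes Ve_l$. We claim that for generic $V$,
\begin{equation}\label{eq:lastbasis}
\text{every }q_l\text{ is biased},\qquad\langle q_l,q_{l+1}\rangle\ne0\quad(1\le l<d_m).
\end{equation}
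It is enough to satisfy each single condition for some $V$. The number $\langle q_l,q_{l+1}\rangle$ is an off-diagonal entry of the last marginal of $q$ in the basis $V$. It is nonzero for some $V$ because that marginal is not scalar. For $j<m$, the $j$-th marginals of the $q_l$ add up to that of $q$. So one of them is not scalar, and permuting the columns of $V$ puts it at any prescribed $l$. This proves the claim.

Choose $V$ so that \eqref{eq:lastbasis} holds for all $q\in Q$, and change coordinates so that $V=I$. Let $(U^1,U^2,U^3)$ be given by the induction hypothesis for the set of all $q_l$. Choose $w\in\C$ with $\im(w\langle q_l,q_{l+1}\rangle)\ne0$ for all $q\in Q$ and $l<d_m$. We show that
\[
\big(U^1\otimes I,\ \ U^2\otimes e^{\eps A_w},\ \ U^3\otimes e^{\eps A_{\ii w}}\big)
\]
has the required properties for all small $\eps>0$.

Suppose that rigidity fails at $q$ along a sequence $\eps\to0$. Take $X^\eps\in\cC_q$ of norm one with zero data, and a subsequential limit $X\in\cC_q$. By \eqref{eq:rot}, each $X_{l,l}\in\cC_{q_l}$ has zero data in $U^1,U^2,U^3$. Hence $X_{l,l}=0$, and Lemma~\ref{lem:glue} gives
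\[
\tr X_{l+1,l}=\xi_{l+1,l}\langle q_l,q_{l+1}\rangle .
\]
Now sum \eqref{eq:rot} over $y$, which replaces each $M_U$ by the trace. The first basis gives $\tr X^\eps_{l,l}=0$ exactly. The second basis, after division by $\eps$, then gives
\[
\re\big(w\tr X_{l+1,l}\big)=\re\big(w\tr X_{l,l-1}\big)\qquad(1\le l\le d_m).
\]
The right side vanishes for $l=1$. Therefore
\begin{equation}\label{eq:edge}
\re\big(w\,\xi_{l+1,l}\langle q_l,q_{l+1}\rangle\big)=0\qquad(1\le l<d_m).
\end{equation}
The third basis gives the same with $\ii w$ in place of $w$. So all $\xi_{l+1,l}$ vanish, and $X=0$ by Lemma~\ref{lem:glue}. This contradicts $\|X\|=1$.

For immersivity, repeat the argument with $\cT_q$ and the first two bases only. We again obtain $X_{l,l}=0$ and \eqref{eq:edge}. Now $\xi_{l+1,l}$ is purely imaginary, so the choice of $w$ forces $\xi_{l+1,l}=0$, and the same contradiction follows.
\end{proof}

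\subsection{Splitting the parties}\label{sec:split}

Fix a pure state $a$. Let $B$ be a set of parties that is maximal among those on which $a$ has scalar marginal. It may be empty. Its complement $G$ is nonempty, because $aa^*$ is not scalar. For $V\in\cU_B$ write
\begin{equation}\label{eq:cond}
a=\sum_{x\in\Lambda_B}q_x\otimes Ve_x,\qquad q_x\in H_G .
\end{equation}
Since the marginal on $B$ is scalar, the $q_x$ are nonzero and mutually orthogonal.

\begin{lemma}\label{lem:split}
For generic $V$, every $q_x$ is biased.
\end{lemma}

\begin{proof}
Otherwise there are $x$ and $j\in G$ such that the $j$-th marginal of $q_x$ is scalar for every $V$. Let $\rho_B$ and $\rho_{jB}$ be the marginals of $a$ on $B$ and on $\{j\}\cup B$. Then $Y=\rho_{jB}-d_j^{-1}I\otimes\rho_B$ satisfies $(I\otimes u^*)Y(I\otimes u)=0$ for every product vector $u\in H_B$. The matrices $uu^*$ span all matrices on $H_B$, so $Y=0$. Hence $\rho_{jB}$ is scalar, against the maximality of $B$.
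\end{proof}

For $U\in\cU_G$, put $q_x(y)=\langle Ue_y,q_x\rangle$. For $x\in\Lambda_B$ and a nonempty set $S\subset\{j\in B:x_j<d_j\}$, define the real vector space
\begin{equation}\label{eq:K}
\cK_{x,S}=\Big\{\eta\in\C^S:\ \re\sum_{j\in S}\eta_j\,q_{x+1_j}(y)\,\overline{q_x(y)}=0\ \text{ for all }y\in\Lambda_G\Big\}.
\end{equation}
Proposition~\ref{prop:rank} in the appendix states that, if $a$ has no Bell factor, then for generic $(U,V)$,
\begin{equation}\label{eq:rank}
\dim_\R\cK_{x,S}\le\#S-1\quad\text{for all }x\text{ and }S.
\end{equation}

Choose $V$ generic, so that Lemma~\ref{lem:split} applies and, when $a$ has no Bell factor, \eqref{eq:rank} holds for generic $U$. Change coordinates so that $V=I$. Apply Lemma~\ref{lem:biased} to the $q_x$ and perturb $U^3$ within the resulting open set. We obtain $U^1,U^2,U^3\in\cU_G$ with the following properties, where $q_x(y)$ and $\cK_{x,S}$ now refer to $U=U^3$.
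\begin{itemize}
\item[(P1)] At every $q_x$, the triple $(U^1,U^2,U^3)$ is rigid and the pair $(U^1,U^2)$ is immersive.
\item[(P2)] All $q_x(y)$ are nonzero.
\item[(P3)] If $a$ has no Bell factor, then \eqref{eq:rank} holds.
\end{itemize}
Let $\mathbf 1=(1,\dots,1)\in\C^B$.

\begin{lemma}\label{lem:corner}
Let $Y\in\cC_a$ be nonzero with all $Y_{x,x}=0$, and let $\xi$ be as in Lemma~\ref{lem:glue}. There are $x$ and a nonempty $S$ such that the numbers $\zeta_j=\xi_{x+1_j,x}$, $j\in S$, are nonzero and
\[
\partial_{U^3,w}Y=0\quad\Longrightarrow\quad(w_j\zeta_j)_{j\in S}\in\cK_{x,S}
\]
for every $w\in\C^B$. Moreover, $\partial_{U^3,\mathbf 1}Y$ and $\partial_{U^3,\ii\mathbf 1}Y$ are not both zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}, some $\xi_{x+1_j,x}$ is nonzero. Among the $x$ for which this happens, take one with $\sum_kx_k$ minimal, and let $S=\{j:\xi_{x+1_j,x}\ne0\}$. By minimality, $Y_{x,x-1_j}=0$ for all $j$. So \eqref{eq:der} becomes
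\[
\partial_{U^3,w}Y(y,x)=\re\sum_{j\in S}w_j\zeta_j\,q_{x+1_j}(y)\,\overline{q_x(y)},
\]
which proves the implication. If this vanishes for both $w=\mathbf 1$ and $w=\ii\mathbf 1$, then (P2) gives $\sum_j\zeta_jq_{x+1_j}=0$. That is impossible, since these vectors are nonzero and orthogonal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:five}}

It suffices to find a family that is rigid at $a$. For biased $a$, Lemma~\ref{lem:biased} provides three bases. In general we take
\[
U^1\otimes I,\quad U^2\otimes I,\quad U^3\otimes I,\quad U^3\otimes e^{\eps A_{\mathbf 1}},\quad U^3\otimes e^{\eps A_{\ii\mathbf 1}} .
\]
Suppose that rigidity fails along a sequence $\eps\to0$, and take $X^\eps\in\cC_a$ of norm one with zero data. The first three bases and (P1) give $X^\eps_{x,x}=0$ for all $x$. The last two and \eqref{eq:rot} then give $\partial_{U^3,w}X^\eps=O(\eps)$ for $w=\mathbf 1$ and $w=\ii\mathbf 1$. A subsequential limit of $X^\eps$ contradicts Lemma~\ref{lem:corner}. \qed

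\subsection{Proof of Theorem \ref{thm:stable}}

\emph{Upper bounds.} For $\tau\ge0$ consider the curve
\[
\Gamma_\tau=\{\zeta\in\C\setminus\{0\}:\ 2\re\zeta+\tau|\zeta|^2=0\}.
\]
Note that $\tau\Gamma_\tau=\Gamma_1$ for $\tau>0$. If $a$ has a Bell factor, let $\cW=\{\mathbf 1,\ii\mathbf 1\}$. Otherwise let $\cW=\{w\}$, where $w$ is chosen so that
\begin{equation}\label{eq:w}
(w_j\zeta_j)_{j\in S}\notin\cK_{x,S}\quad\text{for all }x,\ S,\ \tau\ge0\text{ and }\zeta\in\Gamma_\tau^S .
\end{equation}
Such a $w$ exists. Indeed, it is enough to consider $\tau\in\{0,1\}$. The excluded values of $(w_j)_{j\in S}$ form the image of $\cK_{x,S}\times\Gamma_\tau^S$ under the smooth map $(\eta,\zeta)\mapsto(\eta_j/\zeta_j)_{j\in S}$. By (P3) the domain has dimension at most $2\#S-1$, so the image is null in $\C^S$.

We claim that the family
\[
\bU_\eps=\big(U^1\otimes I,\ \ U^2\otimes I,\ \ (U^3\otimes e^{\eps A_w})_{w\in\cW}\big),
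\]
which has four or three members, determines $a$ stably for small $\eps>0$. If not, then along a sequence $\eps\to0$ there are unit vectors $b$ such that
\[
X=bb^*-aa^*,\qquad\delta=\|X\|\in(0,2],\qquad\|M_{\bU_\eps}(X)\|\le\eps^2\delta .
\]
Here $b$, $X$ and $\delta$ depend on $\eps$, while the implied constants below do not.

By \eqref{eq:rot}, the data of $X_{x,x}=b_xb_x^*-q_xq_x^*$ are $O(\eps^2\delta)$ in $U^1$ and $U^2$, and $O(\eps\delta)$ in $U^3$. Rigidity gives $X_{x,x}=O(\eps\delta)$. Write $b_x=z_x(q_x+r_x)$ with $|z_x|=1$ and $s_x:=\langle q_x,q_x+r_x\rangle\ge0$. Then
\begin{equation}\label{eq:r}
\|X_{x,x}\|^2\ge\tfrac12\big(\|b_x\|^2+\|q_x\|^2\big)^2-2s_x^2\ge\tfrac12\|q_x\|^2\|r_x\|^2,
\end{equation}
so $r_x=O(\eps\delta)$. Consequently $X_{x,x}$ differs by $r_xr_x^*=O(\eps^2\delta)$ from $r_xq_x^*+q_xr_x^*\in\cT_{q_x}$. Since $(U^1,U^2)$ is immersive, we obtain the sharper bound $X_{x,x}=O(\eps^2\delta)$. By \eqref{eq:r}, also $r_x=O(\eps^2\delta)$. Hence
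\[
X_{x',x}=(z_{x'}\overline{z_x}-1)\,q_{x'}q_x^*+O(\eps^2\delta),
\]
and \eqref{eq:rot} gives $\partial_{U^3,w}X=O(\eps\delta)$ for $w\in\cW$.

Pass to a subsequence along which $\delta\to\tau$ and $X/\delta\to Y$. Then $Y\in\cC_a$ has norm one and zero diagonal blocks, and $\partial_{U^3,w}Y=0$ for $w\in\cW$. Its coefficients are
\[
\xi_{x',x}=\lim\,(z_{x'}\overline{z_x}-1)/\delta .
\]
Since $|z_{x'}\overline{z_x}|=1$, each nonzero coefficient lies on $\Gamma_\tau$. If $\cW=\{\mathbf 1,\ii\mathbf 1\}$, this $Y$ contradicts the last assertion of Lemma~\ref{lem:corner}. If $\cW=\{w\}$, the first assertion of that lemma contradicts \eqref{eq:w}. The claim is proved.

\smallskip

\emph{Lower bounds.} We use a degree argument. Related topological obstructions appear in \cite{HMW}. Let $N$ be a closed connected $k$-manifold, $k\ge1$, and let $f:N\to\R^k$ be smooth. Since $f$ is not surjective, its degree modulo two is zero \cite{Milnor}. So no point of $N$ can both be regular and be alone in its fibre. If $N$ is a submanifold of the rank-one projections that contains $aa^*$, and $f$ encodes the data, then \eqref{eq:stable} would make $aa^*$ such a point.

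For two bases, let $N$ consist of all rank-one projections. It has dimension $2D-2$, and two probability vectors lie in an affine space of the same dimension. Thus two bases never determine a state stably.

Now let $a=\beta\otimes a'$ have a Bell factor. Let $N$ consist of the projections onto $\beta'\otimes a'$, where $\beta'$ ranges over the maximally entangled states of the same two qubits. Then $N\cong SO(3)$. In a product basis, the distribution of $\beta'\otimes a'$ is the product of a fixed distribution with a $2\times2$ table whose row and column sums are $1/2$. It is therefore an affine function of one entry of that table. Three bases give a map $N\to\R^3$, and so they do not determine $a$ stably. \qed

\subsection{Proof of Theorem \ref{thm:three}}

If $a$ has no Bell factor, apply Theorem~\ref{thm:stable}. Otherwise write $a=\beta\otimes a'$. By induction on $n$, three product bases determine $a'$, the case of no remaining parties being trivial. In suitable local coordinates, $\beta$ spans the common $+1$ eigenspace of $\sigma_z\otimes\sigma_z$ and $\sigma_x\otimes\sigma_x$, where $\sigma_z,\sigma_x$ are Pauli matrices. Extend the three bases by measuring both qubits in the eigenbasis of $\sigma_z$, of $\sigma_x$, and of $\sigma_z$, respectively.

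If $b$ has the same data as $a$, then both observables have expectation one in $b$. Hence $b=\beta\otimes b'$. Summing over the outcomes of the two qubits shows that $b'$ and $a'$ have the same data. Therefore $bb^*=aa^*$. \qed

\subsection{Proofs of Proposition \ref{prop:two} and Theorem \ref{thm:generic}}

Any two orthonormal bases of $\C^2$ are real, up to phases, in suitable orthonormal coordinates. So for any two product bases of qubits there is a product basis $V$ such that complex conjugation in the coordinates $V$ preserves all the data. If the pair determines $a$, then $V^*a$ is a multiple of a real vector. Each factor of $V$ matters only modulo phases and $SO(2)$, which leaves two parameters. Such states therefore form a set of dimension at most $2n+2^n-1$. This is less than $2^{n+1}-2$ when $n\ge3$, and Proposition~\ref{prop:two} follows.

For Theorem~\ref{thm:generic}, Lemma~\ref{lem:biased} provides a pair of bases that is immersive at some state. Hence a generic pair is immersive at a generic state. For such a pair, the data map $f$ from the projective space of $H$ to an affine space of dimension $2D-2$ is a local diffeomorphism off a null set. Preimages of null sets under $f$ are then null. By Sard's theorem, $f(a)$ is a regular value for almost every $a$, and its fibre is finite.

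For each other state $b$ in that fibre, $M_{U^3}(bb^*-aa^*)\ne0$ for generic $U^3$, because product projections span all matrices. The set of triples and states for which determination holds is semialgebraic, so Fubini's theorem completes the proof. \qed

\subsection{Proofs of Corollaries \ref{cor:ham} and \ref{cor:witness}}

Let $\bU$ be the rigid family from the proof of Theorem~\ref{thm:five}. Let $\mathcal D$ be the sum of $\cT_a$ and the set of density matrices supported on $a^\perp$. Then $\mathcal D\subset\cC_a\setminus\{0\}$. The set $M_\bU(\mathcal D)$ is the sum of a subspace and a compact convex set, and it does not contain $0$. So some linear functional $\ell$ satisfies $\ell\circ M_\bU\ge1$ on $\mathcal D$.

We have $\ell(M_\bU(X))=\tr(LX)$, where $L=\sum_kL_k$ and $L_k$ is Hermitian and diagonal in the $k$-th basis. The functional is bounded below on a translate of $\cT_a$, so it vanishes on $\cT_a$. This means $La=0$. It is at least one at $vv^*$ for every unit $v\perp a$, and so $L\succeq I-aa^*$.

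If $a$ is genuinely entangled, then by compactness there is $\gamma<1$ with $\langle a,\sigma a\rangle\le\gamma$ for all biseparable $\sigma$. The matrix $W=L-(1-\gamma)I$ has the required properties. \qed

\appendix

\section{Bell factors and a rank property}\label{app}

We keep the notation \eqref{eq:cond} and \eqref{eq:K}. The only property of $B$ used here is that the marginal of $a$ on $B$ is scalar.

\begin{proposition}\label{prop:rank}
If $a$ has no Bell factor, then for generic $(U,V)\in\cU_G\times\cU_B$ we have $\dim_\R\cK_{x,S}\le\#S-1$ for all $x$ and $S$.
\end{proposition}

The first step of the proof is a special case of the principle that a variety whose amoeba has the least possible dimension is a torus orbit, see \cite{DRY,NS}. We give a direct argument. We also need the following lemma.

\begin{lemma}\label{lem:values}
Let $\varphi,\psi\in H_G$ be linearly independent. Suppose that for generic $U\in\cU_G$ the ratios $\langle Ue_y,\varphi\rangle/\langle Ue_y,\psi\rangle$, $y\in\Lambda_G$, take at most two values. Then there are $p\in G$ with $d_p=2$ and $c\in H_{G\setminus\{p\}}$ such that $\spn(\varphi,\psi)=\C^{d_p}\otimes c$.
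\end{lemma}

\begin{proof}
Regard $\varphi$ and $\psi$ as multilinear forms in $(z_j)_{j\in G}$. The ratios are the values of the nonconstant rational function $g=\varphi/\psi$ at the conjugated columns of the $U_j$. Call $p$ \emph{active} if $g$ depends on $z_p$. At least one party is active.

If $p$ is active, then for some values $z$ of the other variables the alternating form
\[
\varphi(z_p,z)\psi(z_p',z)-\varphi(z_p',z)\psi(z_p,z)
\]
is nonzero, and hence nonzero at some orthonormal pair $z_p,z_p'$. So for generic $U$, indices $y$ that differ only in position $p$ give different ratios. It follows that $d_p=2$.

Suppose that $p\neq p'$ are both active. As there are only two values, indices that differ exactly in the positions $p$ and $p'$ give equal ratios. Thus, for generic arguments,
\[
g\big((1,s),z_{p'},z\big)=g\big((-\bar s,1),z_{p'}^\perp,z\big),
\]
where $z_{p'}^\perp$ spans the orthogonal complement of $z_{p'}$. The left side is holomorphic in $s$ and the right side is antiholomorphic. Both are therefore constant in $s$, which contradicts the activity of $p$.

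So exactly one party $p$ is active, and $g=\ell_1(z_p)/\ell_2(z_p)$ with independent linear forms $\ell_1,\ell_2$. From $\varphi\ell_2=\psi\ell_1$ and unique factorization we get $\varphi=\ell_1c$ and $\psi=\ell_2c$, with $c$ multilinear in the other variables.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
For each $x$ and $S$, the bound says that a real-analytic matrix function of $(U,V)$ has a nonzero minor of order $\#S+1$. Suppose that it does not hold generically. Then, for some $x$ and $S$,
\begin{equation}\label{eq:fail}
\dim_\R\cK_{x,S}\ge\#S\quad\text{for all }(U,V).
\end{equation}
We deduce that $a$ has a Bell factor.

Define $F:H_B\to H_G$ by $F(u)=(I\otimes u^T)a$. It is a positive multiple of an isometry, and $q_x=F(\overline Ve_x)$. Fix $k\in S$, a nonzero product vector $u=\bigotimes_{j\in B\setminus\{k\}}u_j$, and linearly independent $\alpha,\beta\in\C^{d_k}$. Put
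\[
\varphi=F(\alpha\otimes u),\qquad\psi=F(\beta\otimes u).
\]

\emph{Step 1: the ratio $\varphi/\psi$ takes at most two values.}
Take any $U$ in which all coordinates $\psi(y)$ are nonzero. We identify $H_G$ with $\C^{\Lambda_G}$ through $U$, and multiply and divide vectors coordinatewise. Put $r_y=-\varphi(y)/\psi(y)$ and $\Omega=\C\setminus\{r_y:y\in\Lambda_G\}$.

For $j\in S\setminus\{k\}$, let $u^{(j)}$ be $u$ with $u_j$ replaced by a fixed nonzero vector orthogonal to $u_j$. Let $E$ be the span of these $u^{(j)}$, and note that $E\perp u$. For $t\in\Omega$ define
\[
T_t=\spn(\varphi,\psi)\oplus F\big((\alpha+t\beta)\otimes E\big),\qquad
R_t=\{h/(\varphi+t\psi):h\in T_t\}.
\]
Both spaces have complex dimension $\#S+1$. Since $F$ is injective,
\begin{equation}\label{eq:meet}
T_t\cap T_{t'}=\spn(\varphi,\psi)\quad\text{for }t\ne t'.
\end{equation}

We can choose $V$ so that $q_x$ is a multiple of $\varphi+t\psi$ and $T_t$ has the basis $q_x$, $q_{x+1_j}$ $(j\in S)$. By \eqref{eq:fail}, the span of the $q_{x+1_j}/q_x$ contains $\#S$ purely imaginary vectors that are independent over $\R$. Together with the constant vector $\ii q_x/q_x$ they form a basis of $R_t$ consisting of purely imaginary vectors. Hence $R_t=\overline{R_t}$. The map $t\mapsto R_t$ into the Grassmannian is thus both holomorphic and antiholomorphic on the connected set $\Omega$. So $R_t=R$ is constant.

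The space $R$ contains $\psi/(\varphi+t\psi)=(1/(t-r_y))_y$ for all $t\in\Omega$. The functions $1/(t-r)$ with distinct $r$ are linearly independent. So $R$ contains the indicator $\chi_r$ of each level set $\{y:r_y=r\}$. It follows that
\[
(t-r)\chi_r\psi=\chi_r(\varphi+t\psi)\in T_t\quad\text{for all }t\in\Omega .
\]
By \eqref{eq:meet}, $\chi_r\psi\in\spn(\varphi,\psi)$. For distinct values $r$ of $r_y$, these vectors are nonzero and have disjoint supports. Hence there are at most two such values.

\emph{Step 2: a Bell pair splits off.}
By Step 1 and Lemma~\ref{lem:values}, the vectors $F(\alpha\otimes u)$ and $F(\beta\otimes u)$ lie in a common space $\C^{d_p}\otimes c$ for some $p\in G$ with $d_p=2$. For fixed $p$, this says that a matrix with polynomial entries in $(\alpha,\beta,(u_j))$ has rank at most one. These finitely many algebraic sets cover a dense subset of a vector space, so one of them is the whole space. Thus a single $p$ works for all $\alpha,\beta,u$. For each nonzero product vector $u$ we get
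\[
F(\alpha\otimes u)=\big(K(u)\alpha\big)\otimes c(u),\qquad\alpha\in\C^{d_k},
\]
where $c(u)\ne0$ and $K(u):\C^{d_k}\to\C^2$ is an isometry. In particular, $d_k=2$ and $K(u)$ is unitary.

It remains to see that $K(u)$ is constant up to a scalar. Let $u$ and $u'$ differ in one factor only. Choose $h\in H_{G\setminus\{p\}}$ orthogonal to neither $c(u)$ nor $c(u')$, and define $\widetilde K(v)\alpha=(I\otimes h^*)F(\alpha\otimes v)$. This matrix is linear in $v$ and is a multiple of a unitary for every product vector $v$. It is a nonzero multiple of $K(v)$ for $v=u$ and $v=u'$. Choose $\lambda\in\C$ such that $\widetilde K(u')-\lambda\widetilde K(u)$ is singular. Since $u'-\lambda u$ is a product vector, this singular matrix is a multiple of a unitary, and so it is zero. Hence $K(u')$ is a multiple of $K(u)$.

Changing one factor at a time and absorbing scalars into $c(u)$, we may take $K(u)=K$ for all $u$. Then
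\[
a=\Big(\sum_{l=1}^2Ke_l\otimes e_l\Big)\otimes\Big(\sum_{z\in\Lambda_{B\setminus\{k\}}}c(e_z)\otimes e_z\Big),
\]
which exhibits a Bell factor on the parties $p$ and $k$.
\end{proof}

\end{document}
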